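\documentclass{amsart}
\usepackage{latexsym,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{examp}[thm]{Example}
\newtheorem{rk}[thm]{Remark}

\begin{document}
\title{On cancelling critical cells and shuffling cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2003, Hersh gave a criterion for cancelling many pairs of critical cells
of a discrete Morse function at once, and used it to show that Remmel's
partial order on the symmetric group is homotopically Cohen-Macaulay. This
paper gives short proofs of both theorems. The first follows by sorting
cells according to the first gradient path from which they can be reached.
The second needs no Morse theory: it follows by induction from two
order-preserving maps, which detach a cycle and reinsert it after a fixed
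letter. An example shows that Hersh's remaining tool, a count of gradient
paths, does not hold as stated.
\end{abstract}

\maketitle

\section{Introduction}

Forman showed in [6] that two critical cells of a discrete Morse function
may be cancelled when exactly one gradient path joins them. Hersh turned
this into a method for studying poset order complexes in [9], starting from
the lexicographic discrete Morse functions of [1].

Our aim is to give simpler proofs, at full strength, of the main general
theorem of [9] and of the theorem in which that paper culminates:
\begin{enumerate}
\item
The pairs in any acyclic matching on the multi-graph of critical cells and
gradient paths may all be cancelled at once [9, Theorem 3.4].
\item
Remmel's poset $\Pi_{S_n}$ of partitions of $\{1,\dots,n\}$ into cycles is
homotopically Cohen-Macaulay [9, Theorem 9.15].
\end{enumerate}
The two proofs are independent of each other and use no result of [9].

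The larger saving is in (2), for which Hersh's proof is the only earlier one
we know. That proof constructs a lexicographic discrete Morse function and
groups its critical cells into Boolean algebras by means of trees and forced
inversions. It then cancels them using (1) and a theorem relating gradient
paths to reduced expressions [9, Theorem 7.5]. Intervals that avoid
$\hat{1}$ are handled separately by shellability. We replace all of this by
one induction that covers every interval. We do not reprove
[9, Theorem 7.5]. It is no longer needed for (2), and its last clause is
false as stated.

The form of our induction is borrowed. Removing an antichain and restoring
its elements as cone points is the idea behind the homotopy complementation
formula of Bj\"orner and Walker [3], and on intervals that avoid $\hat{1}$
our argument is an instance of theirs. Omitting one letter, and then
contracting the resulting subcomplex by inserting that letter in a fixed
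position, is familiar from the complex of injective words; see Gan [7] and
the references there. What we add is the observation that cycle notation
admits such an insertion, which carries the induction through the intervals
$(x,\hat{1})$.

Section 2 gives background. Sections 3 and 4 prove (1) and (2),
respectively. Finally, Section 5 gives the counterexample to
[9, Theorem 7.5]; nothing else depends on it.

\section{Background}

All posets and complexes are finite, and $u\prec v$ means that $v$ covers
$u$.

\subsection{Discrete Morse theory}
Let $M$ be a matching on the Hasse diagram of the face poset of a regular CW
complex $\Delta$. Direct the edges of $M$ upward and the other edges
downward, and call $M$ {\bf acyclic} if no directed cycle results. The
unmatched cells are {\bf critical}. As Chari [5] observed, this is another
way to describe a discrete Morse function. Every discrete Morse function
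pairs its non-critical cells acyclically. Conversely, numbering the cells so
that the numbers decrease along directed edges turns an acyclic matching
into a discrete Morse function with the same critical cells.

A directed path from a critical cell $\tau$ to a different critical cell
$\sigma$ begins and ends with downward steps, and never takes two upward
steps in a row. Hence $\dim\sigma<\dim\tau$. When the dimensions differ by
one, the steps alternate, and the path is a {\bf gradient path}.

\begin{defn}[Hersh]
The {\bf multi-graph face poset} $P^M$ has the critical cells as its
vertices and the gradient paths as its edges. It is graded by dimension, and
acyclic matchings on it are defined as above.
\end{defn}

\subsection{Order complexes}
The {\bf order complex} $\Delta(P)$ is the simplicial complex of chains in a
poset $P$. We write $\Delta(x,y)$ for the order complex of an open interval.
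A graded poset with $\hat{0}$ and $\hat{1}$ is {\bf homotopically
Cohen-Macaulay} if every $\Delta(x,y)$ is homotopy equivalent to a wedge of
spheres of dimension $\dim\Delta(x,y)$. The empty interval counts as a
$(-1)$-sphere.

Besides cellular approximation and the homotopy invariance of attaching
cones (see [8]), we use two standard facts.
\begin{enumerate}
\item[(A)]
If $f,g:P\to Q$ are order-preserving and $f(z)\le g(z)$ for all $z$, then
$f$ and $g$ induce homotopic maps $\Delta(P)\to\Delta(Q)$ [10, 1.3].
\item[(B)]
A $(d-1)$-connected complex of dimension $d\ge 1$ is homotopy equivalent to
a wedge of $d$-spheres [2, Section 9].
\end{enumerate}

\section{Critical cell cancellation via reachability}

The cancellation theorem rests on a fact about directed graphs. Paths of
length zero are allowed in its statement and proof.

\begin{lem}\label{reverse}
Let $D$ be a directed graph with no directed cycles. For $1\le i\le r$, let
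$\gamma_i$ be the only directed path from $\tau_i$ to $\sigma_i$, and
suppose there is no directed path from $\tau_i$ to $\sigma_j$ when $i<j$.
Then the paths $\gamma_i$ are vertex-disjoint, and reversing all of them
creates no directed cycle.
\end{lem}

\begin{proof}
Let the {\bf level} of a vertex be the least $i$ such that it can be reached
from $\tau_i$, or $r+1$ if there is no such $i$. Level weakly decreases
along every edge. Each vertex of $\gamma_j$ has level exactly $j$, since it
is reached from $\tau_j$ and reaches $\sigma_j$. Thus the paths are
disjoint, and level still weakly decreases along every edge after they are
reversed.

A new directed cycle therefore has constant level, so its reversed edges all
come from a single $\gamma_j$. It has at least one such edge, which moves
backward along $\gamma_j$. To close up, it must move forward along
$\gamma_j$ between some two successive visits to $\gamma_j$, and this
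portion of the cycle uses no reversed edge. Splicing that portion into
$\gamma_j$ gives a second path from $\tau_j$ to $\sigma_j$ in $D$, a
contradiction.
\end{proof}

\begin{thm}[Hersh]\label{cancel}
For every acyclic matching $N$ on $P^M$, there is a discrete Morse function
on $\Delta$ whose critical cells are the vertices of $P^M$ that $N$ leaves
unmatched.
\end{thm}

\begin{proof}
The edges of $N$ are gradient paths $\gamma_i$ from $\tau_i$ to $\sigma_i$,
with all endpoints distinct. Each is the only path between its endpoints,
since a parallel edge would give a directed 2-cycle in $P^M$.

Write $i\to j$ if $i\ne j$ and $\sigma_j$ can be reached from $\tau_i$ in
the Hasse diagram directed by $M$. In that case
$\dim\tau_j\le\dim\tau_i$, and if equality holds then the connecting path is
an edge of $P^M$. A cycle $i\to j\to\cdots\to i$ would force equality
throughout, giving a directed cycle
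$\tau_i,\sigma_j,\tau_j,\dots,\sigma_i,\tau_i$ in $P^M$. Hence we may
renumber so that $i\to j$ implies $j<i$, and Lemma~\ref{reverse} applies.

Reversing the disjoint alternating paths $\gamma_i$ exchanges matched and
unmatched edges along each of them. The result is a matching that covers
exactly the cells covered by $M$ together with the $\tau_i$ and $\sigma_i$.
It is acyclic by the lemma.
\end{proof}

\begin{rk}
The proof uses only that each $\gamma_i$ is unique and that the relation
$\to$ has no cycle. It therefore also proves [9, Proposition 3.2], where the
hypothesis is that no permutation $\pi$ other than the identity admits
gradient paths from every $\tau_i$ to $\sigma_{\pi(i)}$.

The case $r=1$ of Lemma~\ref{reverse} is Forman's argument. Confining cycles
to one stage of a filtration is the idea of the Cluster Lemma
(see [9, Lemma 4.1]), and [1] treats the case in which the Morse function
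itself separates the paths. Filtering by reachability makes this idea work
in general, with no analysis of overlapping paths or of cycles that meet
several paths.
\end{rk}

\section{The Cohen-Macaulay property for Remmel's poset $\Pi_{S_n}$}

Write permutations in cycle notation, counting fixed points as cycles. A
{\bf subcycle} of a cycle is what remains after erasing some of its letters
(possibly none, but not all). In Remmel's poset $\Pi_{S_n}$, one moves down
a covering relation by splitting one cycle into two complementary subcycles,
and a maximal element $\hat{1}$ is adjoined. Thus permutations satisfy
\[
x\le z \quad\Longleftrightarrow\quad
\text{every cycle of $x$ is a subcycle of a cycle of $z$}.
\]
Indeed, splitting produces only subcycles, and conversely the cycles of such
an $x$ may be split off from $z$ one at a time.

Let $c(x)$ be the number of cycles of $x$, and set $c(\hat{1})=0$. Each
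covering relation changes $c$ by one, so $\Pi_{S_n}$ is graded and
$\dim\Delta(x,y)=c(x)-c(y)-2$.

\subsection{Detaching and reinserting a cycle}
Fix a permutation $x$, a cycle $B=(b_1\cdots b_m)$ of $x$, and a letter $a$
not in $B$.

\begin{defn}
Given a permutation $z\ge x$, erase the letters of $B$ from $z$. Let $z^-$
be the result of putting $B$ back as a separate cycle. Let $z^+$ be the
result of instead writing $b_1\cdots b_m$ immediately after $a$.
\end{defn}

\begin{examp}
Take $x=(12)(3)(45)(6)$, $B=(45)$, $a=1$ and $z=(14325)(6)$. Then
$z^-=(132)(45)(6)$, $z^+=(14532)(6)$ and $x^+=(1452)(3)(6)$.
\end{examp}

\begin{lem}\label{maps}
The maps $z\mapsto z^-$ and $z\mapsto z^+$ are order-preserving. Moreover,
$x\le z^-\prec z^+$, and $z$ either equals or covers $z^-$.
\end{lem}

\begin{proof}
A subcycle remains a subcycle when the letters of $B$ are erased everywhere,
and again when $a$ is replaced everywhere by $a\,b_1\cdots b_m$. Hence both
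maps preserve order, and in particular $x=x^-\le z^-$. In each of $z$ and
$z^+$, the cycle $B$ is a subcycle of a single cycle, and it is a proper one
in $z^+$. Splitting it off, when it is proper, gives $z^-$.
\end{proof}

\subsection{Induction on intervals}

\begin{thm}[Hersh]\label{cm}
The poset $\Pi_{S_n}$ is homotopically Cohen-Macaulay.
\end{thm}

\begin{proof}
We show by induction on $d=\dim\Delta(x,y)$ that $\Delta(x,y)$ is homotopy
equivalent to a wedge of $d$-spheres. This is clear for $d\le 0$, so let
$d\ge 1$. Choose a cycle $B$ of $x$ that is not a cycle of $y$ (any cycle if
$y=\hat{1}$), and a letter $a$ outside $B$. Put
\[
K=\{z\in(x,y) : z^-\ne x\}.
\]

First, the inclusion $\Delta(K)\to\Delta(x,y)$ is null-homotopic. Indeed,
for $z\in K$, Lemma~\ref{maps} gives
\[
z\ \ge\ z^-\ \le\ y^- \quad\text{if } y\ne\hat{1},
\qquad\qquad
z\ \ge\ z^-\ \le\ z^+\ \ge\ x^+ \quad\text{if } y=\hat{1}.
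\]
Every term lies in $(x,y)$, because $z^->x$, while $y^-<y$ in the first case
and $x^+>x$ in the second. Every term is an order-preserving function of
$z$, and the last is constant, so (A) applies.

Next, each $v\in(x,y)$ outside $K$ has $v^-=x$, so it covers $x$ by
Lemma~\ref{maps}. These elements are therefore minimal in $(x,y)$, and
$\Delta(x,y)$ is obtained from $\Delta(K)$ by attaching, for each such $v$,
a cone over $\Delta(v,y)\subseteq\Delta(K)$. By induction, $\Delta(v,y)$ is
homotopy equivalent to a wedge of $(d-1)$-spheres. Up to a homotopy
equivalence fixing $\Delta(K)$, we are thus attaching only $d$-cells.

By cellular approximation, every map $S^i\to\Delta(x,y)$ with $0\le i<d$ is
homotopic to a map into $\Delta(K)$, and hence to a constant. So
$\Delta(x,y)$ is $(d-1)$-connected, and (B) completes the induction.
\end{proof}

\begin{rk}
This proof does not produce a shelling in the sense of [4], so it does not
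settle the shellability question raised in [9].
\end{rk}

\section{A missing gradient path in a lexicographic discrete Morse function}

This section explains why [9, Theorem 7.5] cannot be reproved in its stated
form. We first recall the part of [9, Section 5] that we need.

An edge labelling orders the facets of an order complex lexicographically,
and each chain is assigned to the {\bf first facet} containing it. A set of
consecutive ranks is {\bf skipped} in a facet $F$ if deleting those ranks
leaves a face of an earlier facet. If some rank lies in no minimal skipped
interval, the chains assigned to $F$ are matched by inserting or deleting
the element of lowest such rank. Otherwise, the minimal skipped intervals
are truncated from below to make them disjoint; in our example they still
cover all ranks. The chain using the lowest rank of each is then critical.
Any other chain is matched by inserting or deleting the lowest rank of the
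first interval on which it differs from the critical chain.

Let $d_r$ delete the $r$-th element of a chain. Let $s_r$ replace that
element using the first saturated chain between its neighbors; it {\bf acts
effectively} on a descent if this swaps the two labels. Let $\lambda(u,v)$
be the first label sequence from $u$ to $v$. Hersh's {\bf ordered zigzag
property}, which we read as comparing elements of equal rank, holds whenever
each rank can be listed so that $\lambda(u,v)$ increases with $v$ for every
$u$.

Theorem 7.5 of [9] assumes this property, and that each $s_r$ acts
effectively on descents in a range of ranks outside which the critical cells
$\tau,\sigma$ agree. It considers a gradient path from $\tau$ to $\sigma$
given by an effective reduced expression followed by a deletion. The
assertion is that this path is unique unless, up to commutation, it ends in
$s_{r+1}\circ s_r\circ d_{r+1}$ (read from left to right), in which case
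there are exactly two paths.

\begin{examp}
Begin with the subsets of $\{1,2,3\}$, with $\hat{0}=\emptyset$, and label
each covering relation by the letter inserted. Enlarge this to a poset of
rank 5 by adding
\begin{gather*}
\emptyset\prec a\prec b\prec c\prec e\prec\hat{1},\qquad
a\prec b'\prec c'\prec e'\prec\hat{1},\qquad
a\prec b''\prec 123\prec e',\\
1,2,3\prec b,\qquad 2\prec b',\qquad 23\prec c.
\end{gather*}
Label the new covering relations that end at $a,b,b'$ by $-3,-2,-1$,
respectively, and the other new ones by $0$. The lists
\[
(a,1,2,3),\qquad (b,b',b'',12,13,23),\qquad (c,c',123),\qquad (e,e')
\]
verify the ordered zigzag property. The only new maximal chain of
$[\emptyset,123]$ has labels $-3,0,0$, so $s_1$ and $s_2$ act effectively on
every descent in this interval. Its six other maximal chains extend uniquely
to facets, which behave as follows. Here $\sim$ joins matched chains.

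\begin{center}
\begin{tabular}{c|l|l}
labels & minimal skipped intervals & relevant chains\\ \hline
$3,2,1$ & $\{1\},\{2\},\{3,4\}$ & $\tau=(3,23,123)$ is critical\\
$3,1,2$ & $\{1\},\{2,3,4\}$ & $(3,123)\sim(3,13,123)$; $(3,13)$ is critical\\
$1,3,2$ & $\{2\}$ & $(13,123)\sim(1,13,123)$; $(13)\sim(1,13)$\\
$2,3,1$ & $\{2\},\{3,4\}$ & $(23,123)\sim(2,23,123)$\\
$2,1,3$ & $\{1\},\{2,3\}$ & $(2,123)\sim(2,123,e')$\\
$1,2,3$ & $\{1,2\},\{2,3,4\}$ & $\sigma=(1,123)$ is critical
\end{tabular}
\end{center}

Thus $s_2\circ s_1\circ d_2$ is a gradient path
\[
\tau\to(3,123)\to(3,13,123)\to(13,123)\to(1,13,123)\to\sigma,
\]
and [9, Theorem 7.5], applied between ranks 0 and 3, predicts a second one.

However, a matching edge preserves the first facet, and a deletion can only
move each of its elements earlier in the lists above. A path to $\sigma$
must therefore avoid $(3,23)$, $(2,23)$, $(2,e')$ and $(123,e')$, whose
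first facets contain $c$, $c$, $c'$ and $a$, respectively. It must also
avoid $(3,13)$ and $(1,13)$, which are not matched upward. The only
remaining way to leave the displayed path is
\[
\tau\to(23,123)\to(2,23,123)\to(2,123)\to(2,123,e'),
\]
and both continuations of this have just been excluded. Hence there is
exactly one gradient path from $\tau$ to $\sigma$.
\end{examp}

\begin{rk}
The example contradicts only the clause asserting two paths. We make no claim
about the uniqueness clause, which is the one used in Hersh's proof of
Theorem~\ref{cm}.
\end{rk}

\end{document}
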